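\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\cH{\mathcal{H}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cR{\mathcal{R}}
\newcommand\cS{\mathcal{S}}
\newcommand\RE{\mathrm{Re}\,}
\newcommand\IM{\mathrm{Im}\,}
\newcommand\inpr[2]{\langle{#1,#2}\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}
\title{Split inclusions of standard subspaces and modular operators}
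\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An inclusion $K\subset H$ of standard subspaces is split when a type I factor lies between the two second quantization algebras.
We show that this happens if and only if $K\cap H'=\{0\}$ and
$\int_0^\infty \tr(e^{-t\Delta_K}e^{-t\Delta_{H'}})dt$ is finite.
We also show that the quasi-split property of Lechner and Rothemund is strictly weaker than the split property,
that two consecutive quasi-split inclusions always compose to a split one,
and that the optimal Schatten exponent in the one-particle modular nuclearity condition is $4/3$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
By a classical theorem of F. J. Murray and J. von Neumann, every type I factor on a Hilbert space is one leg of a tensor product decomposition of that space.
An inclusion of von Neumann algebras $\cN\subset\cM$ is called split if a type I factor lies between them.
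In that case $\cN$ and $\cM'$ act on different legs, even if both are of type III.
D. Buchholz \cite{B} established this property for local algebras of the free scalar field, and
S. Doplicher and R. Longo \cite{DL} developed its general theory.
It is a basic problem to recognize a split inclusion from its modular operators.
Buchholz, C. D'Antoni and Longo \cite{BDL1} showed that for factors, nuclearity of the map $\cN\ni X\mapsto\Delta_\cM^{1/4}X\Omega$ is sufficient, and its compactness is necessary.

For second quantization algebras one expects an exact answer.
Such an algebra $\cR(H)$ is determined by a real subspace $H$ of the one-particle space, and for a single subspace the answer is known:
a factor $\cR(H)$ is of type I exactly when the real projection onto $H$ commutes with $i$ modulo Hilbert-Schmidt operators (see \cite{FG} and \cite{LX}).
For an inclusion $K\subset H$, the theorem of H. Araki and S. Yamagami \cite{AY2} applies.
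It involves the square root of a block operator built from both subspaces, which can seldom be computed, and so one usually works with sufficient conditions.
The best known of them is one-particle modular nuclearity, which asks $\Delta_H^{1/4}E_K$ to be of trace class (see \cite{BL} and \cite{CL}).

The sharpest results so far are those of G. Lechner and A. Rothemund \cite{LR}, who studied the angle operator $E_KE_{H'}$ between $K$ and the symplectic complement of $H$.
Under the necessary assumption $K\cap H'=\{0\}$, they proved that the inclusion is split if the angle operator is of trace class,
and that the angle operator of a split inclusion is Hilbert-Schmidt.
They named the latter condition the quasi-split property.
To our knowledge, it was not known whether it implies the split property, nor what the exact condition in terms of the modular operators should be.

In this paper we settle both questions.
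We prove that an inclusion with $K\cap H'=\{0\}$ is split if and only if
$$\int_0^\infty \tr\big(e^{-t\Delta_K}e^{-t\Delta_{H'}}\big)dt<\infty.$$
An equivalent geometric condition is that, up to Hilbert-Schmidt errors, $K$ lies in a closed complex subspace and $H'$ lies in its orthogonal complement.
The same condition governs the Fermi second quantization.
For arbitrary inclusions of factors, convergence of the integral is still sufficient, though no longer necessary.

The criterion locates the earlier conditions precisely.
A quasi-split inclusion need not be split, and a counterexample occurs among wedge algebras of free fields.
In fact no condition on the singular values of the angle operator characterizes the split property.
On the other hand, the composition of two quasi-split inclusions is always split, so that the Hilbert-Schmidt condition \textit{does} characterize the split property of a net.
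In modular nuclearity, the trace class can be replaced by the Schatten class $\cS_{4/3}$, while every split inclusion has $\Delta_H^{1/4}E_K\in\cS_4$.
Both exponents are optimal.

Our method is to replace the comparison of two square roots by a linear equation for a pair of Hilbert-Schmidt operators,
which is then solved by the spectral theorem.
Two ingredients come from quantum hypothesis testing.
The operator $T$ in Lemma \ref{three} is the square root measurement (see \cite{HW}),
and the measure $\nu$ in Section \ref{criterion} is modeled on the distributions of M. Nussbaum and A. Szko{\l}a \cite{NS}.

\section{Preliminaries.}\label{pre}
All Hilbert spaces are separable, and inner products are linear in the second variable.
We write $\cS_p$ for the Schatten classes and $\|X\|_2\in[0,\infty]$ for the Hilbert-Schmidt norm.
For a real linear operator on a complex Hilbert space $\cH$, these notions refer to the real Hilbert space $(\cH,\RE\inpr{\cdot}{\cdot})$.
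The characteristic function of a set $A$ is denoted by $1_A$.

\subsection{Standard subspaces}
A general reference for this subsection is \cite{CLL}.

For a closed real subspace $H\subset\cH$, let $E_H$ be the real orthogonal projection onto $H$, and let
$$H'=\{\xi\in\cH;\ \IM\inpr{\xi}{h}=0,\ \forall h\in H\}.$$
The real orthogonal complement of $H$ is $H^\perp=iH'$.
We say that $H$ is \textit{factorial} if $H\cap H'=\{0\}$, and \textit{standard} if $H+iH$ is dense and $H\cap iH=\{0\}$.
For standard $H$, the closed involution $h_1+ih_2\mapsto h_1-ih_2$ has the polar decomposition $J_H\Delta_H^{1/2}$.
We have $J_H\Delta_HJ_H=\Delta_H^{-1}$, and $H'$ is standard with $\Delta_{H'}=\Delta_H^{-1}$.
We set
$$g_H=(1+\Delta_H)^{-1/2}.$$
Let $H_\C$ be the abstract complexification of the real Hilbert space $H$, and let $j_H:H_\C\to\cH$ be the complex linear extension of the inclusion map.

\begin{lemma}\label{basic} Let $K\subset H$ be standard subspaces, and let $0<p<\infty$.
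\begin{itemize}
\item [(i)] There is a unitary $V_K:K_\C\to\cH$ with $j_K=\sqrt2\,g_KV_K$.
\item [(ii)] For a complex linear $Y\in B(\cH)$, we have $YE_K\in\cS_p$ if and only if $Yg_K\in\cS_p$.
\item [(iii)] The operators $E_KE_{H'}$ and $2g_Kg_{H'}$ have the same singular values.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $\xi=k_1+ik_2$ with $k_1,k_2\in K$, the parallelogram law gives
$\|(1+\Delta_K)^{1/2}\xi\|^2=2\|k_1\|^2+2\|k_2\|^2$.
Since $K+iK=\dom\Delta_K^{1/2}$, the operator $2^{-1/2}(1+\Delta_K)^{1/2}j_K$ is unitary.

(ii) Let $C=|Yj_K|^2$, and let $\overline{C}$ be its complex conjugate with respect to the real form $K$ of $K_\C$.
The complexification of $|Y|_K|^2$ is $(C+\overline{C})/2$.
As $0\leq C\leq C+\overline{C}$, this belongs to $\cS_{p/2}$ exactly when $C$ does.
Now use (i).

(iii) Since $\inpr{k}{l}$ is real for $k\in K$ and $l\in H'$, the operator $j_K^*j_{H'}$ is the complexification of $E_K|_{H'}$.
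Again use (i).
\end{proof}

\subsection{Second quantization and split inclusions}
Let $\cR(H)$ be the von Neumann algebra on the symmetric Fock space over $\cH$ generated by the Weyl operators $W(h)$, $h\in H$.
It commutes with $\cR(H')$, it is a factor exactly when $H$ is factorial, and the vacuum is cyclic for it when $H$ is standard (see \cite{A1}).
The next result is contained in \cite{FG} and \cite{LX} (see also \cite[Theorem 2.4]{LR}).

\begin{theorem}\label{typeI}
Let $F$ be a factorial standard subspace.
The factor $\cR(F)$ is of type I if and only if $[E_F,i]\in\cS_2$.
\end{theorem}

\begin{definition}
Let $K\subset H$ be standard subspaces.
\begin{itemize}
\item [(i)] The inclusion is \textit{split} if there is a closed real subspace $F$ with $K\subset F\subset H$ such that $\cR(F)$ is a type I factor.
\item [(ii)] It is \textit{quasi-split} if $K\cap H'=\{0\}$ and $E_KE_{H'}\in\cS_2$.
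\item [(iii)] It is \textit{Fermi split} if the Fock vacuum state of the Clifford algebra over $K\oplus H^\perp$ is quasi-equivalent to
the graded product of its restrictions to the Clifford algebras over $K$ and $H^\perp$.
\end{itemize}
\end{definition}

The first two notions are those of \cite{LR}.
The third is the usual product state formulation for fermions (compare \cite{S}).

We need the quasi-equivalence criteria of \cite{AY2} and \cite{A2} in the following form.

\begin{theorem}[Araki--Yamagami, Araki]\label{qe}
Let $V$ be a real Hilbert space, and let $A,B$ be bounded positive operators on $V_\C$ such that $\inpr{v}{Bv}=\|v\|^2$ for $v\in V$.
Consider the two-point functions $\inpr{v}{Aw}$ and $\inpr{v}{Bw}$ on $V$.
\begin{itemize}
\item [(i)] Suppose that they have the same imaginary part.
The corresponding quasi-free states of the Weyl algebra are quasi-equivalent if and only if
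$\inpr{v}{Av}^{1/2}$ is an equivalent norm on $V$ and $A^{1/2}-B^{1/2}\in\cS_2$.
\item [(ii)] Suppose that they have the same real part.
The corresponding quasi-free states of the Clifford algebra are quasi-equivalent if and only if $A^{1/2}-B^{1/2}\in\cS_2$.
\end{itemize}
\end{theorem}

For standard subspaces $K\subset H$, we define operators on $K_\C\oplus H'_\C$ by
$$j(v,w)=j_Kv+j_{H'}w\in\cH,\qquad j_0(v,w)=(j_Kv,j_{H'}w)\in\cH\oplus\cH.$$

\begin{lemma}\label{roots} Let $K\subset H$ be standard subspaces.
\begin{itemize}
\item [(i)] If $\cR(K)\subset\cR(H)$ is split, then $K\cap H'=\{0\}$ and $|j|-|j_0|\in\cS_2$.
\item [(ii)] The inclusion $K\subset H$ is Fermi split if and only if $|j|-|j_0|\in\cS_2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) An intermediate type I factor shows that $W(k)\otimes W(l)\mapsto W(k+l)$ extends to an isomorphism from
$\cR(K)\bar\otimes\cR(H')$ onto $\cR(K)\vee\cR(H')$.
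The vacuum vectors are cyclic for both algebras.
Hence the quasi-free states over the external direct sum $K\oplus H'$ given by $j_0^*j_0$ and $j^*j$ are quasi-equivalent.
Theorem \ref{qe},(i) gives both assertions.

(ii) Identify $H'$ with $H^\perp$ through multiplication by $i$.
The two states in question are given by $D^*j^*jD$ and $D^*j_0^*j_0D$, where $D$ is the unitary $1\oplus i$.
Thus Theorem \ref{qe},(ii) applies.
\end{proof}

\subsection{Operator inequalities}
Let $X,Y$ be bounded operators between two Hilbert spaces, let $A,B$ be bounded positive operators, and let $0<\tau\leq1$.
We use four known inequalities:
\begin{align}
\|A^{1/2}-B^{1/2}\|_2^2&\leq\tr|A-B|,\label{PS}\\
\big\||X|-|Y|\big\|_2&\leq\sqrt2\,\|X-Y\|_2,\label{AY}\\
\tr(A^\tau B^\tau A^\tau)&\leq\tr\big((ABA)^\tau\big),\label{ALT}\\
AB^\tau A&\leq(ABA)^\tau\quad\text{if }\|A\|\leq1.\label{Hansen}
\end{align}
They are proved in \cite{PS}, \cite{AY1}, \cite{A3} and \cite{Ha} respectively.

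\section{A splitting criterion}\label{criterion}

Lechner and Rothemund obtained the following in \cite[Theorem 3.20]{LR}.

\begin{theorem}[Lechner--Rothemund]\label{LR}
An inclusion $K\subset H$ of standard subspaces is split if and only if $\cR(K)\subset\cR(H)$ is split.
Every split inclusion is quasi-split.
If $K\cap H'=\{0\}$ and $E_KE_{H'}\in\cS_1$, then the inclusion is split.
\end{theorem}

To close the gap between the last two assertions, we introduce
$$\chi(K,H)=\int_0^\infty\big\|e^{-t\Delta_K/2}e^{-t\Delta_{H'}/2}\big\|_2^2\,dt\in[0,\infty].$$
The integrand is what we mean by $\tr(e^{-t\Delta_K}e^{-t\Delta_{H'}})$.

\begin{theorem}\label{main}
Let $K\subset H$ be standard subspaces of $\cH$ with $K\cap H'=\{0\}$.
The following are equivalent:
\begin{itemize}
\item [(i)] The inclusion $K\subset H$ is split.
\item [(ii)] The inclusion $\cR(K)\subset\cR(H)$ is split.
\item [(iii)] The inclusion $K\subset H$ is Fermi split.
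\item [(iv)] There is a complex linear orthogonal projection $P$ on $\cH$ such that $(1-P)E_K$ and $PE_{H'}$ are Hilbert-Schmidt.
\item [(v)] $\chi(K,H)<\infty$.
\end{itemize}
\end{theorem}

The assumption $K\cap H'=\{0\}$ is necessary for (i) and (ii) by Lemma \ref{roots}, and it is automatic if $K$ or $H$ is factorial.
It is not used for the equivalence of (iii), (iv) and (v).
The equivalence of (i) and (ii) is part of Theorem \ref{LR}, but our argument does not depend on that theorem.

We begin with a statement about arbitrary operators, which removes the square roots from Lemma \ref{roots}.

\begin{lemma}\label{three}
Let $a:\cK\to\cH$ and $b:\cL\to\cH$ be bounded operators between complex Hilbert spaces.
Define $j(v,w)=av+bw$ and $j_0(v,w)=(av,bw)$ on $\cK\oplus\cL$.
The following are equivalent:
\begin{itemize}
\item [(1)] $|j|-|j_0|\in\cS_2$.
\item [(2)] There is a projection $P$ on $\cH$ with $(1-P)a\in\cS_2$ and $Pb\in\cS_2$.
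\item [(3)] There are Hilbert-Schmidt operators $x:\cK\to\cH$ and $y:\cL\to\cH$ with $a^*b=x^*b+a^*y$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume (1), and let $e$ be the projection of $\cK\oplus\cL$ onto $\cK$.
Since $|j_0|$ commutes with $e$, the operator $c=(1-e)|j|e$ is Hilbert-Schmidt.
Let $j=U|j|$ be the polar decomposition, and let $T=UeU^*$, so that $0\leq T\leq1$.
We identify $a$ with $je$ and $b$ with $j(1-e)$.
From $U^*j=|j|$ we get
$$a^*(1-T)a=e|j|^2e-e|j|e|j|e=c^*c,\qquad b^*Tb=(1-e)|j|e|j|(1-e)=cc^*.$$
The projection $P=1_{[1/2,1]}(T)$ satisfies $P\leq2T$ and $1-P\leq2(1-T)$, which proves (2).

Given (2), the operators $x=(1-P)a$ and $y=Pb$ satisfy (3).

Assume (3), and set
$$j_1=\left(\begin{array}{cc}a&y\\x&b\end{array}\right):\cK\oplus\cL\to\cH\oplus\cH.$$
Then $j_1-j_0\in\cS_2$, and so $|j_1|-|j_0|\in\cS_2$ by (\ref{AY}).
The equation in (3) says that $j_1^*j_1$ and $j^*j$ have the same off-diagonal entries.
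Therefore
$$j_1^*j_1-j^*j=x^*x\oplus y^*y\in\cS_1,$$
and $|j_1|-|j|\in\cS_2$ by (\ref{PS}).
This gives (1).
\end{proof}

Next we express $\chi(K,H)$ as a spectral integral.
We write $L=H'$, and set
$$Q_n=1_{[1/n,n]}(\Delta_K),\qquad R_n=1_{[1/n,n]}(\Delta_L),\qquad Z_n=Q_nR_n.$$
The projections $Q_n$ and $R_n$ increase to $1$.
We call the inclusion \textit{locally Hilbert-Schmidt} if $Z_n\in\cS_2$ for every $n$.
This is the case as soon as $f(\Delta_K)g(\Delta_L)\in\cS_2$ for one pair of strictly positive bounded continuous functions $f,g$ on $(0,\infty)$.
In particular it holds if $\chi(K,H)<\infty$.

On the Hilbert space $\cS_2$, left multiplication by the spectral projections of $\Delta_K$ commutes with right multiplication by those of $\Delta_L$.
They define a joint spectral measure on $(0,\infty)^2$, and we write $F\cdot X$ for the action of a function $F(\lambda,\mu)$ on $X\in\cS_2$.
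Thus $\lambda$ stands for $\Delta_K$ acting on the left, and $\mu$ for $\Delta_L$ acting on the right.
For a locally Hilbert-Schmidt inclusion we have $Z_m=1_{[1/m,m]^2}\cdot Z_n$ for $m\leq n$.
Hence there is a locally finite measure $\nu$ on $(0,\infty)^2$ such that
$$\|F\cdot Z_n\|_2^2=\int_{[1/n,n]^2}|F|^2d\nu.$$
Letting $n\to\infty$, we obtain
\begin{equation}\label{nu}
\|f(\Delta_K)g(\Delta_L)\|_2^2=\int|f(\lambda)g(\mu)|^2d\nu(\lambda,\mu)
\end{equation}
for all bounded Borel functions $f$ and $g$.

\begin{lemma}\label{symmetry}
For a locally Hilbert-Schmidt inclusion,
$$\chi(K,H)=\int\frac{d\nu}{\lambda+\mu}\leq4\int\frac{d\nu}{2+\lambda+\mu}.$$
\end{lemma}

\begin{proof}
The equality follows from (\ref{nu}) and Tonelli's theorem.

Since the inner product is real on $K\times L$, we have
$$\inpr{J_K\Delta_K^{1/2}\xi}{J_L\Delta_L^{1/2}\eta}=\overline{\inpr{\xi}{\eta}},\qquad \xi\in K+iK,\ \eta\in L+iL.$$
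Let $A,B$ be relatively compact Borel subsets of $(0,\infty)$.
For $\xi$ in the range of $1_A(\Delta_K)$ and $\eta$ in the range of $1_B(\Delta_L)$, it follows that
$$|\inpr{J_K\xi}{J_L\eta}|=|\inpr{\Delta_K^{-1/2}\xi}{\Delta_L^{-1/2}\eta}|.$$
The conjugation $J_K$ maps the range of $1_A(\Delta_K)$ onto that of $1_{A^{-1}}(\Delta_K)$, and likewise for $J_L$.
Summing the squares over orthonormal bases gives
$$\nu(A^{-1}\times B^{-1})=\int_{A\times B}\frac{d\nu}{\lambda\mu}.$$
Consequently the measure $d\nu/(\lambda+\mu)$ is invariant under $(\lambda,\mu)\mapsto(\lambda^{-1},\mu^{-1})$,
and its total mass is at most twice the mass of $\{\lambda\mu\geq1\}$.
On this set $\lambda+\mu\geq2$, and so $(\lambda+\mu)^{-1}\leq2(2+\lambda+\mu)^{-1}$.
\end{proof}

\begin{lemma}\label{decomposition} Let $K\subset H$ be standard subspaces and $L=H'$.
\begin{itemize}
\item [(i)] For every projection $P\in B(\cH)$,
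$$\chi(K,H)\leq4\big(\|(1-P)g_K\|_2+\|Pg_L\|_2\big)^2.$$
\item [(ii)] If $\chi(K,H)<\infty$, there are $x,y\in\cS_2$ such that
$$\inpr{\xi}{\eta}=\inpr{\Delta_K^{1/2}\xi}{x\eta}+\inpr{\xi}{y\Delta_L^{1/2}\eta}$$
for all $\xi\in\dom\Delta_K^{1/2}$ and $\eta\in\dom\Delta_L^{1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We may assume that $x=g_K(1-P)$ and $y=Pg_L$ are Hilbert-Schmidt.
Then so is $g_Kg_L=xg_L+g_Ky$, and the inclusion is locally Hilbert-Schmidt.
Writing $1=(1-P)+P$, we get
$$Z_n=(1+\lambda)^{1/2}\cdot Q_nxR_n+(1+\mu)^{1/2}\cdot Q_nyR_n.$$
Therefore $\|(2+\lambda+\mu)^{-1/2}\cdot Z_n\|_2\leq\|x\|_2+\|y\|_2$ for all $n$, and Lemma \ref{symmetry} applies.

(ii) The functions $\lambda^{1/2}/(\lambda+\mu)$ and $\mu^{1/2}/(\lambda+\mu)$ belong to $L^2(\nu)$.
Hence the sequences
$$x_n=\frac{\lambda^{1/2}}{\lambda+\mu}\cdot Z_n,\qquad y_n=\frac{\mu^{1/2}}{\lambda+\mu}\cdot Z_n$$
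converge in $\cS_2$, say to $x$ and $y$.
Since $\lambda^{1/2}\cdot x_n+\mu^{1/2}\cdot y_n=Z_n$, we have
$$\inpr{Q_n\xi}{R_n\eta}=\inpr{\Delta_K^{1/2}\xi}{x_n\eta}+\inpr{\xi}{y_n\Delta_L^{1/2}\eta}.$$
Now let $n\to\infty$.
\end{proof}

The last lemma constructs the intermediate subspace.
Its second step, the removal of a finite dimensional center, is a variant of \cite[Lemma 3.18]{LR}.

\begin{lemma}\label{intermediate}
Under the assumption of Theorem \ref{main}, condition (iv) implies (i).
\end{lemma}

\begin{proof}
We work in the real Hilbert space $\cH=K\oplus(H\ominus K)\oplus H^\perp$, and set $E=E_H-E_K$.
Since $P$ commutes with $i$ and $H^\perp=iH'$, we have $PE_{H^\perp}\in\cS_2$.
Also $E_KPE=-E_K(1-P)E\in\cS_2$.
It follows that $(1-E)PE\in\cS_2$, and that $C=EPE$ satisfies
$$P-(E_K+C)\in\cS_2,\qquad C-C^2=EP(1-E)PE\in\cS_1.$$
The projection $E_1=1_{[1/2,1]}(C)\leq E$ satisfies $|C-E_1|\leq2(C-C^2)$.
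Let $M$ be the range of $E_K+E_1$.
Then $K\subset M\subset H$ and $E_M-P\in\cS_2$, so that $[E_M,i]\in\cS_2$.

The center $M\cap M'$ is the kernel of $E_MiE_M$ in $M$.
It is finite dimensional because $(E_MiE_M)^2+E_M$ is compact.
Suppose that it contains a vector $z\neq0$.
If $z\notin K$, choose a closed hyperplane $M_1$ of $M$ that contains $K$ but not $z$.
The center of $M_1$ is $M_1\cap M'$.
If $z\in K$, then $z\notin H'$, and there is $h\in H$ with $\IM\inpr{z}{h}\neq0$.
In this case let $M_1=M+\R h$.
Pairing with $z$ shows that the center of $M_1$ lies in $M$, and so it equals $\{m\in M\cap M';\ \IM\inpr{m}{h}=0\}$.

In both cases $K\subset M_1\subset H$, the operator $E_{M_1}-E_M$ has rank one, and the dimension of the center drops by one.
After finitely many steps we reach a factorial subspace $F$ with $K\subset F\subset H$ and $[E_F,i]\in\cS_2$.
It is standard since it lies between two standard subspaces, and Theorem \ref{typeI} finishes the proof.
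\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We apply Lemma \ref{three} to $a=j_K$ and $b=j_L$.
By Lemma \ref{basic},(i), its three conditions are unchanged if we take $a=g_K$ and $b=g_L$ instead.
Condition (1) is equivalent to (iii) by Lemma \ref{roots},(ii), and condition (2) is equivalent to (iv) by Lemma \ref{basic},(ii).
Lemma \ref{decomposition},(i) shows that (2) implies (v).
If (v) holds, then Lemma \ref{decomposition},(ii) gives
$$g_Kg_L=(\Delta_K^{1/2}g_Kx)g_L+g_K(y\Delta_L^{1/2}g_L).$$
The operators in parentheses are Hilbert-Schmidt, and so (3) holds.
Thus (iii), (iv) and (v) are equivalent.

Finally, (iv) implies (i) by Lemma \ref{intermediate}, (i) clearly implies (ii), and (ii) implies (1) by Lemma \ref{roots},(i).
\end{proof}

\begin{remark}\label{sums}
The quantity $\chi$ is additive under direct sums.
Hence a countable direct sum of split inclusions $K_n\subset H_n$ is split if and only if $\sum_n\chi(K_n,H_n)<\infty$.
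\end{remark}

One half of Theorem \ref{main} has nothing to do with second quantization.

\begin{proposition}\label{general}
Let $\cN\subset\cM$ be factors with a common cyclic and separating unit vector $\Omega$,
and let $K$ and $H$ be the closures of $\cN_{sa}\Omega$ and $\cM_{sa}\Omega$.
If $\chi(K,H)<\infty$, then $\cN\subset\cM$ is split.
\end{proposition}

\begin{proof}
The subspace $L=H'$ is the closure of $\cM'_{sa}\Omega$.
For $X\in\cN$ and $Y\in\cM'$, Lemma \ref{decomposition},(ii) with $\xi=X^*\Omega$ and $\eta=Y\Omega$ reads
$$\inpr{\Omega}{XY\Omega}=\inpr{J_KX\Omega}{xY\Omega}+\inpr{X^*\Omega}{yJ_LY^*\Omega}.$$
As $x$ and $y$ are Hilbert-Schmidt, there are $\zeta_1,\zeta_2\in\cH\otimes\cH$ for which the right-hand side equals
$$\inpr{\zeta_1}{(X\otimes Y)(\Omega\otimes\Omega)}+\inpr{\Omega\otimes\Omega}{(X\otimes Y)\zeta_2}.$$
Thus the state $X\otimes Y\mapsto\inpr{\Omega}{XY\Omega}$ extends to a normal state of the factor $\cN\bar\otimes\cM'$.
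Since $\Omega$ is cyclic, its GNS representation is an isomorphism onto $\cN\vee\cM'$ extending $X\otimes Y\mapsto XY$.
For factors, the existence of such an isomorphism is equivalent to the split property (see \cite{DAL}, or \cite[Lemma 2.8, Theorem 2.9]{LR}).
\end{proof}

\begin{remark}
Since $\lambda+\mu\geq2\sqrt{\lambda\mu}$, we have $\chi(K,H)\leq\frac12\|\Delta_H^{1/4}\Delta_K^{-1/4}\|_2^2$.
The hypothesis of Proposition \ref{general} is therefore implied by the $L^2$-nuclearity condition of \cite{BDL2}.
It is not necessary for general factors.
If $\cN=\cM$ is an infinite type I factor, then $1$ is an eigenvalue of $\Delta_H$ of infinite multiplicity, and $\chi(H,H)=\infty$.
\end{remark}

\section{Schatten class conditions associated with an inclusion}\label{Schatten}
In this section we compare $\chi(K,H)$ with the angle operator and with modular nuclearity.
By Lemma \ref{basic},(iii) and (\ref{nu}), a locally Hilbert-Schmidt inclusion satisfies
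\begin{equation}\label{angle}
\|E_KE_{H'}\|_2^2=4\int\frac{d\nu}{(1+\lambda)(1+\mu)}\leq4\chi(K,H).
\end{equation}
The two integrands have different sizes when $\lambda$ and $\mu$ are both large, and the examples of Section \ref{examples} exploit this.
An intermediate subspace, however, restores the reverse inequality.

\begin{theorem}\label{composition}
Let $K\subset M\subset H$ be standard subspaces. Then
$$\chi(K,H)\leq2\big(\|E_KE_{M'}\|_2+\|E_ME_{H'}\|_2\big)^2.$$
In particular, if $K\subset M$ and $M\subset H$ are quasi-split, then $K\subset H$ is split.
\end{theorem}

\begin{proof}
The projection $P=1_{(0,1)}(\Delta_M)$ satisfies $P\leq2g_M^2$ and $1-P\leq2g_{M'}^2$.
By Lemma \ref{basic},(iii),
$$\|(1-P)g_K\|_2\leq\frac{1}{\sqrt2}\|E_KE_{M'}\|_2,\qquad \|Pg_{H'}\|_2\leq\frac{1}{\sqrt2}\|E_ME_{H'}\|_2,$$
and Lemma \ref{decomposition},(i) gives the inequality.
For the last assertion, note that $K\cap H'\subset K\cap M'=\{0\}$, and apply Theorem \ref{main}.
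\end{proof}

For double cones in Minkowski space, or for intervals of the circle, write $O_1\Subset O_2$ if the closure of $O_1$ lies in $O_2$.
Any such pair admits a third region $O$ with $O_1\Subset O\Subset O_2$.
Together with (\ref{angle}), this gives the following characterization, which requires no covariance or spectrum condition.

\begin{corollary}\label{nets}
Let $O\mapsto H(O)$ be an increasing family of standard subspaces.
The inclusion $\cR(H(O_1))\subset\cR(H(O_2))$ is split for all $O_1\Subset O_2$ if and only if
$H(O_1)\subset H(O_2)$ is quasi-split for all $O_1\Subset O_2$.
\end{corollary}

We turn to modular nuclearity.

\begin{theorem}\label{exponents}
Let $K\subset H$ be standard subspaces with $K\cap H'=\{0\}$, and let $0<\alpha\leq1/4$.
\begin{itemize}
\item [(i)] If $\Delta_H^\alpha E_K\in\cS_{2/(1+2\alpha)}$, then the inclusion is split.
\item [(ii)] If the inclusion is split, then $\Delta_H^\alpha E_K\in\cS_{1/\alpha}$.
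\end{itemize}
In particular, $\Delta_H^{1/4}E_K\in\cS_{4/3}$ is sufficient and $\Delta_H^{1/4}E_K\in\cS_4$ is necessary.
\end{theorem}

First we rewrite the operator in question.

\begin{lemma}\label{rewrite}
For $0<\alpha\leq1/4$ and $0<p<\infty$, we have $\Delta_H^\alpha E_K\in\cS_p$ if and only if $g_{H'}^{2\alpha}g_K\in\cS_p$.
\end{lemma}

\begin{proof}
Let $\rho$ be the spectral measure of $\Delta_H$ in a vector $h\in H$.
From $h=J_H\Delta_H^{1/2}h$ and $\alpha\leq1/4$ we get
$$\int_{(1,\infty)}s^{2\alpha}d\rho(s)=\int_{(0,1)}s^{1-2\alpha}d\rho(s)\leq\int_{(0,1)}s^{2\alpha}d\rho(s).$$
Since $g_{H'}^2=\Delta_H(1+\Delta_H)^{-1}$, this gives
$$\|g_{H'}^{2\alpha}h\|\leq\|\Delta_H^\alpha h\|\leq2\|g_{H'}^{2\alpha}h\|.$$
The claim follows from the min-max principle and Lemma \ref{basic},(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{exponents}]
Set $\gamma=2\alpha$ and $L=H'$.

(i) Let $\tau=1/(1+\gamma)$, so that $g_L^\gamma g_K\in\cS_{2\tau}$ by Lemma \ref{rewrite}.
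Inequality (\ref{ALT}) yields
$$\|g_L^{\gamma\tau}g_K^\tau\|_2^2\leq\tr\big((g_Kg_L^{2\gamma}g_K)^\tau\big)<\infty.$$
Thus the inclusion is locally Hilbert-Schmidt.
As $\gamma\tau=1-\tau$, formula (\ref{nu}) gives
$$\int\frac{d\nu}{2+\lambda+\mu}\leq\int\frac{d\nu}{(1+\lambda)^\tau(1+\mu)^{1-\tau}}=\|g_L^{\gamma\tau}g_K^\tau\|_2^2<\infty.$$
Now apply Lemma \ref{symmetry} and Theorem \ref{main}.

(ii) By Theorem \ref{main} and (\ref{angle}), the operator $g_Kg_L^2g_K$ is of trace class.
By (\ref{Hansen}) we have $g_Kg_L^{2\gamma}g_K\leq(g_Kg_L^2g_K)^\gamma$.
Hence $g_L^\gamma g_K\in\cS_{2/\gamma}$, and Lemma \ref{rewrite} applies.
\end{proof}

With $\gamma=1$, the proof of (i) recovers the trace class condition of Theorem \ref{LR}.

\section{Examples}\label{examples}

We first show that none of the exponents in Theorem \ref{LR} and Theorem \ref{exponents} can be improved.

\begin{theorem}\label{sharp}
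\begin{itemize}
\item [(i)] There is an inclusion $K\subset H$ of factorial standard subspaces that is not split, although
$E_KE_{H'}\in\cS_p$ for all $p>1$, and $\Delta_H^\alpha E_K\in\cS_p$ for all $0<\alpha\leq1/4$ and $p>2/(1+2\alpha)$.
In particular, a quasi-split inclusion need not be split.
\item [(ii)] There is a split inclusion with $E_KE_{H'}\notin\cS_p$ for all $p<2$, and
$\Delta_H^\alpha E_K\notin\cS_p$ for all $0<\alpha\leq1/4$ and $p<1/\alpha$.
\end{itemize}
\end{theorem}

The larger subspace in both examples is a standard diagonal model (compare \cite{FG}).
Let $I$ be a countable set, and let $\kappa:I\to(0,1)$ be a function with $\sup\kappa<1$, acting on $\ell^2(I)$ by multiplication.
In $\ell^2(I)\oplus\ell^2(I)$ we set
$$h(z)=(z,\kappa\bar z),\qquad h'(z)=(\kappa\bar z,z),\qquad H(\kappa)=\{h(z);\ z\in\ell^2(I)\}.$$
Then $H(\kappa)$ is standard, its modular operator is $\kappa^2\oplus\kappa^{-2}$, and $h'(z)\in H(\kappa)'$.
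It is factorial because
\begin{equation}\label{form}
\IM\inpr{h(z)}{h(w)}=\IM\inpr{z}{(1-\kappa^2)w}.
\end{equation}
By Theorem \ref{main}, the trivial inclusion $H(\kappa)\subset H(\kappa)$ is split exactly when $\kappa\in\ell^2(I)$.
To obtain a proper inclusion we use the unboundedness of the modular operator, as in \cite{CL}.

\begin{proof}[Proof of Theorem \ref{sharp}]
(i) Let $I=\{(n,m);\ n\geq4,\ m\geq0\}$ and $\varepsilon_n=n^{-1/2}$, and set
$$\kappa(n,0)=\varepsilon_n,\qquad\kappa(n,m)=2^{-n-m}\quad(m\geq1).$$
For $z\in\ell^2(I)$ we write $z^n=(z(n,m))_{m\geq1}\in\ell^2(\N)$.
Fix real unit vectors $u,v\in\ell^2(\N)$ with disjoint supports, such that neither $(2^mu_m)_m$ nor $(2^mv_m)_m$ is square summable.
Call $z$ \textit{admissible} if
$$z(n,0)=\varepsilon_n\big(\inpr{u}{\RE z^n}+i\inpr{v}{\RE z^n}\big),\qquad\forall n.$$
An admissible $z$ is determined by the vectors $z^n$, and $|z(n,0)|\leq\varepsilon_n\|z^n\|$.
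Let $H=H(\kappa)$, and let $K$ be the closed real subspace of all $h(z)$ with $z$ admissible.

We claim that $K$ is standard.
As $K\subset H$, it is enough to show that a vector $(x,y)$ with $\inpr{(x,y)}{k}=0$ for all $k\in K$ vanishes.
Fix $n$, and test against admissible vectors supported in the $n$-th row of $I$.
The choice $z^n=ir$ with $r$ real gives $x^n=(\kappa y)^n$.
The choice $z^n=r$ then gives, with $x_0=x(n,0)$ and $y_0=y(n,0)$,
$$2(\kappa\bar y)^n+\varepsilon_n(\bar x_0+\varepsilon_n\bar y_0)u+i\varepsilon_n(\bar x_0-\varepsilon_n\bar y_0)v=0.$$
By the choice of $u$ and $v$, both scalar coefficients vanish.
Thus $x_0=y_0=0$ and $x^n=y^n=0$, which proves the claim.

If $z\neq0$ is admissible and $w$ is the admissible vector with $w^n=iz^n$, then (\ref{form}) gives
$$\IM\inpr{h(z)}{h(w)}\geq\sum_n(1-2^{-10}-\varepsilon_n^2)\|z^n\|^2>0.$$
Hence $K$ is factorial.

Let $0<\gamma\leq1$.
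Since $g_{H'}\leq\kappa\oplus1$, and these operators commute, we have $\|g_{H'}^\gamma h(z)\|^2\leq2\|\kappa^\gamma z\|^2$.
The map $h(z)\mapsto\kappa^\gamma z$ on $K$ is a sum of two parts.
The part with $m\geq1$ factors through the diagonal operator with entries $2^{-\gamma(n+m)}$, which lies in every Schatten class.
The part with $m=0$ factors through the diagonal operator with entries $\varepsilon_n^{1+\gamma}$, because $|z(n,0)|\leq\varepsilon_n\|z^n\|$.
Therefore $g_{H'}^\gamma E_K\in\cS_p$ for $p>2/(1+\gamma)$.
Lemma \ref{basic} and Lemma \ref{rewrite} turn this into the stated Schatten class properties.

Suppose that a projection $P$ as in Theorem \ref{main},(iv) exists.
Let $\delta_n\in\ell^2(I)$ be the unit vector at $(n,0)$, let $u^{(n)}$ be the copy of $u$ in the $n$-th row, and let $e_n=(\delta_n,0)$.
The vectors $k_n=h(\varepsilon_n\delta_n+u^{(n)})$ and $\tilde k_n=h(iu^{(n)})$ form two bounded orthogonal sequences in $K$.
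Thus $\sum_n\|(1-P)(k_n+i\tilde k_n)\|^2<\infty$.
We have
$$k_n+i\tilde k_n=\varepsilon_ne_n+(0,\varepsilon_n^2\delta_n+2\kappa u^{(n)}),$$
and the norms of the last terms are square summable.
It follows that $\sum_n\varepsilon_n^2\|(1-P)e_n\|^2<\infty$.
In the same way, the identity $h'(\delta_n)+ih'(i\delta_n)=2\varepsilon_ne_n$ and $PE_{H'}\in\cS_2$ give $\sum_n\varepsilon_n^2\|Pe_n\|^2<\infty$.
Adding the two sums, we get $\sum_n\varepsilon_n^2<\infty$, which is false.
Hence the inclusion is not split.

(ii) Take $K=H=H(\kappa)$ with $\kappa(n)^2=1/(n\log^2n)$, $n\geq3$.
This inclusion is split.
The operator $g_{H'}^\gamma g_H$ has a sequence of eigenvalues comparable to $\kappa(n)^\gamma$, and so it is not in $\cS_p$ for $p<2/\gamma$.
\end{proof}

\begin{corollary}
There are two inclusions of factorial standard subspaces, one split and the other not, whose angle operators are compact and have the same singular values.
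\end{corollary}

\begin{proof}
Let $(s_n)$ be the singular values of $2g_Kg_{H'}$ for the inclusion in Theorem \ref{sharp},(i).
They are square summable, and $0<s_n<1$ because $g_Kg_{H'}$ is injective and $K\cap H'=\{0\}$.
Define $\kappa(n)\in(0,1)$ by $2\kappa(n)/(1+\kappa(n)^2)=s_n$.
The inclusion $H(\kappa)\subset H(\kappa)$ is split, and its angle operator has each $s_n$ twice as a singular value.
The inclusion $K\oplus K\subset H\oplus H$ has the same singular values, and it is not split by Remark \ref{sums}.
\end{proof}

The difference between the two properties is also visible in quantum field theory.
On $L^2(\R,d\theta)$, let $H_0$ be the standard subspace for which $J$ is complex conjugation and $(\Delta^{1/2}\psi)(\theta)=\psi(\theta+i\pi)$.
The domain of $\Delta^{1/2}$ is the Hardy space of the strip $0<\IM\theta<\pi$.
For $m>0$, the function $\varphi_m(\theta)=e^{im\sinh\theta}$ is bounded on this strip, and
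$\varphi_m(\theta+i\pi)=\overline{\varphi_m(\theta)}$ for real $\theta$.
Hence $\varphi_mH_0\subset H_0$.
For the free scalar field of mass $m$ in two spacetime dimensions, this is the inclusion given by a wedge and its spatial translate by unit distance (see \cite{BL} and \cite{LW}).
Towers of free fields with logarithmically growing masses go back to \cite{DDFL}.

\begin{theorem}\label{wedges}
Let $m_n=\frac12\log n+\frac14\log\log n$ for $n\geq3$.
The wedge inclusion
$$K=\bigoplus_n\varphi_{m_n}H_0\subset H=\bigoplus_nH_0$$
is quasi-split, but $\cR(K)\subset\cR(H)$ is not split.
\end{theorem}

\begin{proof}
Write $\psi(\theta)=(2\pi)^{-1/2}\int e^{-i\xi\theta}\hat\psi(\xi)d\xi$, so that $\Delta$ is multiplication by $e^{2\pi\xi}$.
It has no eigenvalue $1$, and so $H$ is factorial.
Fix $m>0$, and set
$$\beta(m)=\int_\R e^{-m\cosh\theta}d\theta,\qquad c(s)=\frac1{2\pi}\int_\R e^{-m\cosh\theta}e^{is\theta}d\theta.$$
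Then $|c(s)|\leq\beta(m)/2\pi$ and $\int|c(s)|^2ds=\beta(2m)/2\pi$.

If $\hat\psi$ has compact support, then $\Delta^{1/4}\varphi_m\psi=e^{-m\cosh\theta}\Delta^{1/4}\psi$.
Thus between bounded spectral intervals of $\xi$, the operator $\varphi_m$ has the kernel $e^{-\pi(\xi-\xi')/2}c(\xi-\xi')$.
The modular operator of $\varphi_mH_0$ is $\varphi_m\Delta\varphi_m^*$.
Consequently $\varphi_mH_0\subset H_0$ is locally Hilbert-Schmidt, and in the coordinates $\lambda=e^{2\pi\xi'}$, $\mu=e^{-2\pi\xi}$ its measure is
$$d\nu=e^{-\pi(\xi-\xi')}|c(\xi-\xi')|^2d\xi\,d\xi'.$$
Using $\int_\R d\xi/\cosh\pi\xi=1$, we obtain from Lemma \ref{symmetry} and (\ref{angle}) that
\begin{align*}
\chi(\varphi_mH_0,H_0)&=\int_{\R^2}\frac{|c(\xi-\xi')|^2}{2\cosh\pi(\xi+\xi')}d\xi\,d\xi'=\frac{\beta(2m)}{8\pi},\\
\|E_{\varphi_mH_0}E_{H_0'}\|_2^2&=\int_{\R^2}\frac{|c(\xi-\xi')|^2}{\cosh\pi\xi\,\cosh\pi\xi'}d\xi\,d\xi'\leq\frac{\beta(m)^2}{4\pi^2}.
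\end{align*}
Laplace's method gives $\beta(m)\sim\sqrt{2\pi/m}\,e^{-m}$ as $m\to\infty$.
Since $e^{-2m_n}=n^{-1}(\log n)^{-1/2}$, the number $\beta(m_n)^2$ is of order $n^{-1}(\log n)^{-3/2}$,
while $\beta(2m_n)$ is of order $(n\log n)^{-1}$.
Therefore $E_KE_{H'}\in\cS_2$ and $\chi(K,H)=\infty$, and Theorem \ref{main} completes the proof.
\end{proof}

\end{document}
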